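# The Gumbel law for random Laplacian matrices: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell, Luh and O'Rourke proved that the largest eigenvalue of the Laplacian of a Wigner matrix with sub-Gaussian entries has Gumbel fluctuations. They conjectured that a finite fourth moment suffices. We prove this conjecture and find the necessary and sufficient condition, which is weaker and treats the two tails differently. We also find the limit laws for regularly varying tails at and beyond the threshold. As an application, we show that the semidefinite relaxation of minimum bisection recovers a planted bisection with high probability whenever any estimator does, for all edge probabilities $p_n>q_n$.

## 1. Introduction

For a symmetric matrix $W$ with zero diagonal, let $L(W)=\operatorname{diag}(W\mathbf 1)-W$, so that
$$v^TL(W)v=\sum_{i<j}W_{ij}(v_i-v_j)^2. \tag{1}$$
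Let $\xi$ satisfy $\mathbb E\xi=0$ and $\mathbb E\xi^2=1$. Let $W_{ij}$, $1\le i<j\le n$, be independent copies of $\xi/\sqrt n$, and let $\lambda_1\ge\lambda_2\ge\cdots$ be the eigenvalues of $L(W)$. Put
$$a=\sqrt{2\log n},\qquad b_n=a-\frac{\log\log n+\log 4\pi-2}{2a}.$$
Let $\mathcal G_1>\mathcal G_2>\cdots$ be the points of a Poisson process of intensity $e^{-x}dx$, so that $\mathcal G_1$ is standard Gumbel. We write "whp" for "with probability tending to one".

### Previous results

Bryc, Dembo and Jiang [BDJ] proved that $\|L(W)\|/a\to1$ when $\mathbb E\xi^4<\infty$. Further first-order results are in [DJ, Ba]. Campbell, Luh and O'Rourke proved that
$$\big(a(\lambda_r-b_n)\big)_{r\le k}\Rightarrow(\mathcal G_r)_{r\le k}\quad\text{for every fixed }k, \tag{2}$$
first for Gaussian $\xi$ [CLO1] and then, in October 2026, for sub-Gaussian $\xi$ [CLO2]. In [CLO2, §1.1] they conjecture that (2) holds whenever $\mathbb E\xi^4<\infty$.

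For $W$ itself, the exact condition for the Tracy–Widom law is $x^4\mathbb P(|\xi|>x)\to0$, by Lee and Yin [LY]. We obtain the analogue of their theorem for Laplacians.

### New results

Consider the following conditions as $x\to\infty$:
$$\mathbb P(\xi>x)=o\Big(\frac{\log^2x}{x^4}\Big), \tag{C+}$$
$$\mathbb E[\xi^2;\ \xi<-x]=o\Big(\frac1{\log x}\Big). \tag{C−}$$

**Theorem 1.** We have $a(\lambda_1-b_n)\Rightarrow\mathcal G_1$ if and only if (C+) and (C−) both hold. In that case (2) holds. In particular, the fourth-moment conjecture is true.

Condition (C−) affects only the centering.

**Theorem 2.** The following are equivalent.

1. Condition (C+) holds.
2. $\lambda_1/a\to1$ in probability.
3. Relation (2) holds with $b_n$ replaced by some deterministic sequence $\tilde b_n\sim a$.

Suppose they hold. Fix $k$, and let $i_k$ be the position of the $k$th largest diagonal entry of $L(W)$. Let $\varphi_k$ be a unit eigenvector for $\lambda_k$. Then, in probability,
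$$a\big(\lambda_k-L(W)_{i_ki_k}\big)\to1,\qquad \varphi_k(i_k)^2\to1.$$

**Theorem 3.** Suppose that $x^4\,\mathbb P(\xi>x)/\log^2x\to c\in(0,\infty]$.

(a) If $c<\infty$, then $\lambda_1/a\Rightarrow\max(1,F)$, where $\mathbb P(F\le y)=\exp(-c/(2y^4))$ for $y>0$.

(b) Let $c=\infty$, and let $\mathbb P(\xi>x)$ be regularly varying of index $-\alpha$, where $2\le\alpha\le4$. Choose $u_n$ with $\binom n2\mathbb P(2W_{12}>u_n)\to1$. Then $\mathbb P(\lambda_1\le yu_n)\to\exp(-y^{-\alpha})$ for $y>0$.

Our application concerns the planted bisection model. Let $n=2m$, and let $\sigma\in\{\pm1\}^n$ be uniform subject to $\sum\sigma_i=0$. Independently for each pair, join $i$ and $j$ with probability $p=p_n$ if $\sigma_i=\sigma_j$, and with probability $q=q_n<p$ otherwise. Let $A$ be the adjacency matrix and $J$ the all-ones matrix. The standard relaxation is
$$\max\ \langle A,\Gamma\rangle\quad\text{subject to}\quad\Gamma\succeq0,\quad \Gamma_{ii}=1,\quad\langle J,\Gamma\rangle=0. \tag{SDP}$$

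Mossel, Neeman and Sly [MNS] proved that some estimator recovers $\pm\sigma$ whp if and only if
$$P_m:=\mathbb P\big(\mathrm{Bin}(m,q)\ge\mathrm{Bin}(m,p)\big)=o(1/m), \tag{3}$$
where the binomials are independent. They attain (3) with a three-stage algorithm.

For $p=c_1\log n/n$ and $q=c_2\log n/n$, Hajek, Wu and Xu [HWX] and Bandeira [Ba] proved that semidefinite programming succeeds if $\sqrt{c_1}-\sqrt{c_2}>\sqrt2$, as conjectured in [ABH]. Fei and Chen [FC] also obtain the optimal leading constant. These results leave a margin above (3), which we remove.

**Theorem 4.** For arbitrary sequences $1\ge p_n>q_n\ge0$, the matrix $\sigma\sigma^T$ is whp the unique solution of (SDP) if and only if (3) holds.

This includes the critical curve $\sqrt{c_1}-\sqrt{c_2}=\sqrt2$ with $c_2>0$. Unique optimality is preserved when edges are added inside the parts or deleted between them [HWX, Remark 2]. Hence (3) is also the exact condition for recovery against a monotone adversary.

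### Method

Iksanov, Kabluchko and Wachtel [IKW] study maxima of *decoupled random walks*: independent variables, each distributed as a position of a random walk. They derive a Poisson limit from a sharp tail estimate for one walk, in which a Gaussian deviation competes with one big jump. At the boundary between these mechanisms they find a Fréchet law with an atom.

We apply this idea to the diagonal of $L(W)$, which consists of $n$ walks, any two of which share one step. Two further ingredients are needed:

- a tail estimate for a walk jointly with its quadratic variation, valid when the left tail has only a second moment;
- an upper bound for $L(W)$ by a diagonal matrix, precise enough to replace the local law of [CLO2].

The tilting argument goes back to Cramér. Deleting shared steps is also used in [CLO2]. Test vectors built around a vertex or a large entry are familiar from sparse graphs [ADK] and heavy-tailed matrices [ABP].

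Besides the Chernoff and Bernstein inequalities and the necessity of (3), we use two published results.

- **Berry–Esseen** [Pe, Ch. V]. Let $Z=\sum Z_j$ have independent summands and variance $s^2$. Its distribution function differs from the normal one with the same mean and variance by at most $Cs^{-3}\sum\mathbb E|Z_j-\mathbb EZ_j|^3$.
- **Bandeira–van Handel** [BvH, Cor. 3.12 and Rem. 3.13]. Let $B$ be symmetric with independent centered entries, $|B_{ij}|\le s_*$ and $\max_i\sum_j\mathbb EB_{ij}^2\le s^2$. Then
$$\mathbb E\|B\|\le C\big(s+s_*\sqrt{\log n}\big). \tag{4}$$

Constants $C$ may change from line to line, and $n$ is always large.

## 2. The row sums

For each $n$, let $X$ be an $n\times n$ symmetric matrix with zero diagonal and independent entries above the diagonal. Assume that all rows have the same list of entry distributions, up to order. Call $X$ **tame** if, for some $C$ and some $\delta_n\to0$:

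- **(T1)** $-\delta_n\le X_{ij}\le\delta_n/a$;
- **(T2)** $|\mathbb EX_{ij}|+\mathbb EX_{ij}^2\le C/n$, and $\sum_j\mathbb EX_{1j}^2\to1$;
- **(T3)** $\sum_j\mathbb E\big[X_{1j}^2\min(1,a|X_{1j}|)\big]\to0$.

In Sections 2 and 3, $X$ is tame. Since $\|\mathbb EX\|\le C$, inequality (4) gives $\|X\|=o_P(a)$. Put
$$D_i=\sum_jX_{ij},\qquad Q_i=\sum_jX_{ij}^2,\qquad \Lambda(s)=\log\mathbb Ee^{sD_1}.$$
Let $D_{(1)}\ge D_{(2)}\ge\cdots$ be the ordered row sums.

### One walk

Let $0\le s\le2a$, and let $\nu$ lie in a fixed bounded interval. Write $\mathbb E_{s,\nu}$ for expectation under the probability measure with density proportional to $e^{sD_1+\nu Q_1}$. The entries remain independent under this measure.

Put $\theta(x)=sx+\nu x^2$. On the range in (T1) we have $\theta(x)\le1$ and $|\theta(x)|\le3a|x|$. Therefore
$$|e^{\theta(x)}-1|\le C\min(1,a|x|),\qquad |e^{\theta(x)}-1-\theta(x)|\le Ca^2x^2.$$
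By (T2), $\mathbb Ee^{\theta(X_{1j})}=1+O(a^2/n)$. Using also (T3), we get, uniformly in $s,\nu,j$,
$$|\mathbb E_{s,\nu}X_{1j}|\le \frac{Ca}n,\qquad \mathbb E_{s,\nu}X_{1j}^2\le \frac Cn,\qquad \mathbb E_{s,\nu}Q_1=1+o(1). \tag{5}$$
If $s\ge a/2$, then $a|x|e^{\theta(x)}\le C\min(1,a|x|)$ on the same range, because the tilt damps negative $x$ exponentially. For such $s$, (T3) gives
$$\sum_j\mathbb E_{s,\nu}|X_{1j}|^3=o(1/a). \tag{6}$$

By (5), $\Lambda''=1+o(1)$ uniformly on $[0,2a]$. Also $\Lambda'(0)=O(1)$. So on this interval
$$\Lambda'(s)=s+o(a),\qquad\Lambda(s)=s^2/2+o(a^2).$$
Put $\ell=\log\big(n/(a\sqrt{2\pi})\big)$. The equation $t\Lambda'(t)-\Lambda(t)=\ell$ thus has a solution $t\sim a$. Define $\gamma=\Lambda'(t)$. Then $\gamma\sim a$, and by convexity
$$\gamma=\min_{s>0}\frac{\ell+\Lambda(s)}s,\quad\text{with the minimum at }s=t. \tag{7}$$

**Lemma 5.** For fixed real $u,K,x$,
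$$n\,\mathbb E\big[e^{uQ_1};\ D_1+KQ_1/a>\gamma+x/a\big]\to e^{u+K-x}.$$

*Proof.* Put $Z=D_1+KQ_1/a$ and $\nu=u+Kt/a$, so that $tZ+uQ_1=tD_1+\nu Q_1$. By (5) and (6), uniformly for bounded $\nu$,
$$\partial_\nu\log\mathbb Ee^{tD_1+\nu Q_1}=1+o(1),\qquad \partial_\nu\mathbb E_{t,\nu}D_1=\sum_j\operatorname{Cov}_{t,\nu}(X_{1j},X_{1j}^2)=o(1).$$
Integrating from $0$ to $\nu$ gives
$$\log\mathbb Ee^{tZ+uQ_1}=\Lambda(t)+u+K+o(1),\qquad\mathbb E_{t,\nu}Z=\gamma+o(1).$$
Since $ne^{\Lambda(t)-t\gamma}=a\sqrt{2\pi}$, the quantity in the lemma equals
$$e^{u+K+o(1)}\,a\sqrt{2\pi}\ \mathbb E_{t,\nu}\phi(Z-\gamma),\qquad\text{where }\phi(z)=e^{-tz}\mathbf 1\{z>x/a\}.$$

The summands of $Z$ are $X_{1j}(1+KX_{1j}/a)$. By (5), (6) and Berry–Esseen, the tilted distribution function of $Z-\gamma$ is uniformly within $o(1/a)$ of a normal one with mean $o(1)$ and variance $1+o(1)$. The function $\phi$ has total variation $O(1)$, so passing to this normal law changes its expectation by $o(1/a)$. The normal expectation is $(1+o(1))e^{-x}/(a\sqrt{2\pi})$. ∎

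Combining the cases $u=0,\pm1$ gives
$$n\,\mathbb E\big[\cosh(Q_1-1)-1;\ D_1+KQ_1/a>\gamma+x/a\big]\to0.$$
By Markov's inequality and a union bound, for fixed $K$ and $x$,
$$\max\big\{|Q_i-1|:\ D_i+KQ_i/a>\gamma+x/a\big\}=o_P(1). \tag{8}$$

### Decoupling

**Lemma 6.** For fixed $k$, $\big(a(D_{(r)}-\gamma)\big)_{r\le k}\Rightarrow(\mathcal G_r)_{r\le k}$.

*Proof.* Take distinct indices $j_1,\dots,j_k$. All estimates below are uniform in this choice. Write $D_{j_r}=D_r^\circ+R_r$, where $R_r$ is the sum over the columns $j_1,\dots,j_k$. The decoupled walks $D_r^\circ$ are independent of each other and of the vector $(R_r)$.

By (T1), $R_r\le k\delta_n/a$. By (T2), whp $\min_rR_r\ge-a^{-2}$. Thus, for any $\mathcal S\subset\{1,\dots,k\}$,
$$(1-o(1))\prod_{r\in\mathcal S}\mathbb P(D_r^\circ>y_r+a^{-2})\le\mathbb P(D_{j_r}>y_r\ \forall r\in\mathcal S)\le\prod_{r\in\mathcal S}\mathbb P(D_r^\circ>y_r-k\delta_n/a).$$
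Both shifts are $o(1/a)$. For singletons $\mathcal S$, Lemma 5 with $u=K=0$ gives
$$n\,\mathbb P(D_r^\circ>\gamma+x/a)\to e^{-x}. \tag{9}$$
The full set $\mathcal S$ then gives $n^k\,\mathbb P(D_{j_r}>\gamma+x_r/a\ \forall r)\to e^{-\sum x_r}$.

This holds for every $k$. Consider the numbers of points $a(D_i-\gamma)$ in disjoint intervals $(x,y]$, with $y\le\infty$. By inclusion–exclusion, their joint factorial moments converge to those of independent Poisson variables with means $e^{-x}-e^{-y}$. The lemma follows. ∎

Write $D_i^j=D_i-X_{ij}$. The variables $D_i^j$, $D_j^i$ and $X_{ij}$ are independent. For fixed $\zeta\in(0,2]$ and $s=\zeta a$, the estimate for $\Lambda$ gives
$$\mathbf 1\{D_i>\zeta a\}\le e^{s(D_i^j+1-s)},\qquad \mathbb Ee^{s(D_i^j+1-s)}=n^{-\zeta^2+o(1)}. \tag{10}$$

The next lemma says that rows with large sums hardly interact.

**Lemma 7.** Fix $\varepsilon\in(0,1/4)$ and put $\eta=\varepsilon^2/4$. Let
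$$H=\{i:D_i>(1-\eta)a\}\ \subset\ M=\{i:D_i>\varepsilon a\}.$$
Then whp
$$\sum_{i\in H,\ j\in M}X_{ij}^2\le n^{-\eta},\qquad\sum_{i,j\in H,\ i\ne j}\big((X^2)_{ij}\big)^2\le n^{-\eta}.$$

*Proof.* By (10), independence and (T2), the first sum has expectation at most
$$n^{1-(1-\eta)^2-\varepsilon^2+o(1)}\le n^{-2\eta+o(1)}.$$

For the second sum, bound the indicators of $i\in H$ and $j\in H$ by (10). This gives a factor $n^{-2(1-\eta)^2+o(1)}$ and tilts the variables $X_{il},X_{jl}$ for $l\ne i,j$. These remain independent and satisfy the first two bounds in (5). The tilted second moment of $(X^2)_{ij}=\sum_lX_{il}X_{jl}$ is therefore at most $C/n+Ca^4/n^2$. So the second sum has expectation at most $n^{4\eta-1+o(1)}$.

Markov's inequality finishes the proof. ∎

## 3. From row sums to eigenvalues

**Proposition 8.** Let $W=X+Y$, where $X$ is tame, $Y$ is symmetric with zero diagonal, and the pairs $(X_{ij},Y_{ij})_{i<j}$ are independent. Assume:

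- **(P1)** $\max_{i,j}\mathbb P(Y_{ij}\ne0)=o(1/n)$;
- **(P2)** $\max_{i,j}\mathbb P(Y_{ij}>0)\le n^{-7/4}$;
- **(P3)** $\max_{i,j}Y_{ij}^+=o_P(a)$.

Fix $k$, and let $i_k$ be the index of $D_{(k)}$. Then
$$\lambda_k(L(W))=D_{(k)}+\frac{1+o_P(1)}a,\qquad\varphi_k(i_k)^2=1-o_P(1).$$
Moreover, whp the $k$th largest diagonal entry of $L(W)$ is at $i_k$ and equals $D_{(k)}$. The lower bound on $\lambda_k$ needs only (P1).

*Proof.* Let $I=\{i_1,\dots,i_k\}$.

**Step 1: lower bound.** Call $j$ *bad* if $|D_j|>\sqrt a$ or row $j$ of $Y$ is nonzero. We claim that
$$\text{whp the rows of }Y\text{ indexed by }I\text{ vanish},\qquad\sum_{i\in I}\sum_{j\text{ bad}}X_{ij}^2=o_P(1). \tag{11}$$
By Lemma 6, it suffices to prove this with $I$ replaced by $H_x=\{i:D_i>\gamma+x/a\}$, for each fixed $x$.

If $i\in H_x$, then $D_i^j>\gamma+(x-1)/a$. By (9) this event has probability $O(1/n)$, and it is independent of $(X_{ij},Y_{ij})$. So, by (P1), the expected number of pairs with $i\in H_x$ and $Y_{ij}\ne0$ is $o(1)$. This proves the first claim.

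If $j\ne i$ is bad and $Y_{ij}=0$, then either $|D_j^i|>\sqrt a-1$, or $Y_{jl}\neq0$ for some $l\ne i$. Call this event $\mathcal B_j^i$. It is independent of row $i$, and it has probability $o(1)$ by Chebyshev's inequality and (P1). Hence
$$\mathbb E\sum_{i\in H_x}\sum_{j\neq i}X_{ij}^2\mathbf 1_{\mathcal B_j^i}\le n^2\cdot O(1/n)\cdot\frac Cn\cdot o(1)=o(1).$$
This proves (11).

Let $f$ be a unit vector supported on $I$. Let $g$ be the vector $-Xf/a$ with its bad coordinates set to zero, and put $v=f+g$. Whp the indices in $I$ are bad, so $f$ and $g$ have disjoint supports. Also $I\subset H$ whp.

By (8), Lemma 7 and (11), uniformly in $f$,
$$f^TXf=o_P(1/a),\qquad |Xf|^2=1+o_P(1),\qquad |g|^2=(1+o_P(1))/a^2.$$
Whp no nonzero entry of $Y$ touches the support of $v$, so $v^TL(Y)v=0$. Moreover $-2g^TXf=2a|g|^2$. Therefore
$$v^TL(W)v\ge D_{(k)}-f^TXf+\big(2a-\sqrt a-\|X\|\big)|g|^2=D_{(k)}+\frac{2+o_P(1)}a.$$
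Divide by $|v|^2=1+(1+o_P(1))/a^2$ and use $D_{(k)}=(1+o_P(1))a$. The map $f\mapsto v$ is linear and injective, so the min–max principle gives
$$\lambda_k\ge D_{(k)}+\frac{1-o_P(1)}a.$$

**Step 2: upper bound.** Fix $\varepsilon$, and take $\eta,H,M$ from Lemma 7. Let $T$ be the set of rows in which $Y$ has a positive entry.

By (P2), the probability that some row has two positive entries is at most $n^{3-7/2}$. By (10),
$$\mathbb E|T\cap H|\le n^{2-7/4-(1-\eta)^2+o(1)}\to0.$$
So whp $T\cap H=\emptyset$ and the positive entries of $Y$ form a matching. Discarding the negative entries in (1), we get, for every $v$,
$$v^TL(Y)v\le2\max_{i,j} Y^+_{ij}\sum_{l\in T}v_l^2. \tag{12}$$

Write $v=f+g_1+g_2$, with supports in $H$, $M\setminus H$ and $M^c$ respectively, and put $g=g_1+g_2$. Then
$$v^TL(X)v=\sum_iD_iv_i^2-f^TX(f+2g_1)-2f^TXg_2-g^TXg.$$
Let $K=1/(1-2\varepsilon)$. On the event of Lemma 7 we have
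$$\begin{aligned}
\sum_iD_iv_i^2&\le\sum_{i\in H}D_if_i^2+(1-\eta)a|g_1|^2+\varepsilon a|g_2|^2,\\
|f^TX(f+2g_1)|&\le2n^{-\eta/2}|v|^2,\\
2|f^TXg_2|&\le \frac Ka|Xf|^2+(1-2\varepsilon)a|g_2|^2,\\
|Xf|^2&\le\sum_{i\in H}Q_if_i^2+n^{-\eta/2}|f|^2.
\end{aligned}$$
Both $|g^TXg|$ and the right side of (12) are at most $o_P(a)|g|^2$. Put $Z_i=D_i+KQ_i/a$. Adding these bounds shows that whp, for all $v$,
$$v^TL(W)v\le\sum_{i\in H}Z_if_i^2+(1-\eta/2)a|g|^2+3n^{-\eta/2}|v|^2.$$

By Lemma 6, whp $(1-\eta/2)a<D_{(k+1)}$. By Lemma 6 and (8), whp every $i$ with $Z_i\ge D_{(k+1)}$ has $Q_i\le1+\varepsilon$, and hence $Z_i\le D_i+(1+6\varepsilon)/a$. Since $\varepsilon$ is arbitrary,
$$L(W)\preceq\operatorname{diag}\big(\max\{D_i,D_{(k+1)}\}\big)+\frac{1+o_P(1)}a\,\mathrm{Id}. \tag{13}$$
This gives the upper bound on $\lambda_k$.

**Step 3: eigenvectors and diagonal entries.** Let $\Pi$ be the orthogonal projection onto the top $k$ eigenvectors, and put
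$$\omega=\sum_{i\notin I}\Pi_{ii}=\sum_{i\in I}(1-\Pi_{ii}).$$
Taking the trace of (13) against $\Pi$ gives
$$\sum_{r\le k}\lambda_r\le\sum_{r\le k}D_{(r)}-\omega\,(D_{(k)}-D_{(k+1)})+\frac{k+o_P(1)}a.$$
By Lemma 6, $a(D_{(k)}-D_{(k+1)})$ has an almost surely positive limit in law. Step 1 therefore forces $\omega=o_P(1)$. Subtracting the projections for $k$ and $k-1$ gives $\varphi_k(i_k)^2=1-o_P(1)$.

Finally, whp the diagonal entry $L(W)_{ii}$ equals $D_i$ for $i\in I$. It is at most $D_i$ for $i\notin T$, and at most $(1-\eta)a+o_P(a)$ for $i\in T$. This proves the statement about diagonal entries. ∎

## 4. Proofs of Theorems 1–3

We return to independent entries $W_{ij}$ distributed as $\xi/\sqrt n$, and write $w=W_{12}$.

For fixed $y>0$, the sequence $x_n=ya\sqrt n$ satisfies
$$x_n^4/\log^2x_n\sim16y^4n^2,\qquad x_{n+1}/x_n\to1. \tag{14}$$
So (C+) is equivalent to $n^2\mathbb P(w>ya)\to0$ for one, and then for every, $y>0$.

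### Truncation

Assume for now only that
$$\mathbb P(\xi>x)\le x^{-4+o(1)}. \tag{15}$$
Choose $\delta_n\to0$ so slowly that $\delta_n\ge1/\log n$ and $\delta_n^{-2}\mathbb E[\xi^2;|\xi|>\delta_n\sqrt n]\to0$. Fix $\kappa\in(0,1/20]$ and put
$$X_{ij}=W_{ij}\mathbf 1\{-\delta_n\le W_{ij}\le n^{-\kappa}\},\qquad Y=W-X.$$
The choice of $\delta_n$ gives
$$n\mathbb P(w<-\delta_n)\to0,\qquad n\mathbb E[|w|;w<-\delta_n]\to0.$$
From (15) we get
$$\mathbb P(w>n^{-\kappa})\le n^{-2+4\kappa+o(1)},\qquad n\mathbb E[w;w>n^{-\kappa}]\to0.$$
Dominated convergence gives $n\mathbb EX_{12}^2\to1$ and $\mathbb E[\xi^2\min(1,a|\xi|/\sqrt n)]\to0$.

Hence $X$ is tame, and (P1) and (P2) hold. Under (C+), a union bound gives (P3) as well.

### One big jump

This estimate does not use (15). Testing with $(e_i-e_j)/\sqrt2$ gives
$$\lambda_1\ge2W_{ij}+R_{ij},\qquad R_{ij}=\tfrac12\sum_{l\ne i,j}(W_{il}+W_{jl}).$$
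The variable $R_{ij}$ is independent of $W_{ij}$, and $\mathbb P(R_{ij}<-\sqrt a)\le1/a$ by Chebyshev's inequality. Consider any $N\le\binom n2$ pairs, and put $\pi_z=\mathbb P(w>z)$. Then
$$\mathbb P(\lambda_1>2z-\sqrt a)\ge1-(1-\pi_z)^N-N\pi_z/a. \tag{16}$$

### Proof of Theorem 2

Under (C+), Proposition 8 and Lemma 6 give statement 3 with $\tilde b_n=\gamma+1/a$. They also give the assertions about diagonal entries and eigenvectors. Statement 3 implies statement 2.

Suppose that (C+) fails. Then $\binom n2\pi_a\ge c_0>0$ along a subsequence. Apply (16) with $z=a$ and $N=\lceil c_0/\pi_a\rceil$. Along the subsequence,
$$\mathbb P(\lambda_1>2a-\sqrt a)\ge1-e^{-c_0}-o(1).$$
So statement 2 fails. ∎

### Proof of Theorem 1

If $a(\lambda_1-b_n)\Rightarrow\mathcal G_1$, then $\lambda_1/a\to1$, so (C+) holds. By Theorem 2, it remains to show that, under (C+),
$$a(b_n-\tilde b_n)\to0\iff\text{(C−)}.$$
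Expanding the square root gives $b_n=\sqrt{2\ell}+1/a+o(1/a)$. So we must decide when $a(\sqrt{2\ell}-\gamma)\to0$.

We have $\mathbb Ee^{sX_{12}}=1+O(a^2/n)$ and $n\mathbb P(w<-\delta_n)\to0$. Hence, uniformly for $s\in[a/2,2a]$,
$$\Lambda(s)=n\mathbb E[e^{sw}-1;\ w\le n^{-\kappa}]+o(1).$$
Compare the integrand with $sw+s^2w^2/2$, whose expectation is $s^2/(2n)$.

- On $\{w\ge0\}$, the difference is at most $Ca^3n^{2\kappa}w^3$ in absolute value. Since $\mathbb E\xi_+^3<\infty$, this contributes $O(a^3n^{2\kappa-1/2})=o(1)$.
- On $\{w<0\}$, the difference is $-h(s|w|)$. Here $h(y)=1-y+y^2/2-e^{-y}$, and $h(y)\asymp y^2\min(1,y)$ for $y\ge0$.

It follows that
$$\Lambda(s)=s^2/2-\psi(s)+o(1),\qquad\psi(s)\asymp\rho_n:=a^2\,\mathfrak m(\sqrt n/a),$$
where $\mathfrak m(x)=\mathbb E[\xi_-^2\min(1,\xi_-/x)]$.

In (7), take $s=\sqrt{2\ell}$ to bound $\gamma$ from above. Take $s=t$ and use $\ell/t+t/2\ge\sqrt{2\ell}$ to bound it from below. This gives
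$$C^{-1}\rho_n-o(1)\le a(\sqrt{2\ell}-\gamma)\le C\rho_n+o(1).$$
Since $\mathfrak m$ is nonincreasing, $\rho_n\to0$ if and only if $\mathfrak m(x)\log x\to0$. This is equivalent to (C−), because
$$\mathbb E[\xi^2;\xi<-x]\le\mathfrak m(x)\le x^{-1/2}+\mathbb E[\xi^2;\xi<-\sqrt x].\qquad∎$$

### Proof of Theorem 3

Let $W^*=\max_{i,j} W_{ij}$. In case (a), put $u_n=a$. In case (b), (14) gives $u_n/a\to\infty$.

The quantity $\binom n2\mathbb P(2w>yu_n)$ tends to $c/(2y^4)$ in case (a), by (14), and to $y^{-\alpha}$ in case (b). So $2W^*/u_n$ converges to the Fréchet law in the statement.

*Lower bounds.* Apply (16) with $N=\binom n2$ and $z=yu_n/2$. This shows that the tail of $\lambda_1/u_n$ is asymptotically at least the Fréchet tail. In case (a), the lower bound in Proposition 8 also gives $\lambda_1\ge(1-o_P(1))a$.

It remains to prove
$$\lambda_1\le\max(a,2W^*)+o_P(u_n). \tag{17}$$

*Tail index $4$, including case (a).* Here (15) holds, so we may use the truncation. Inequality (12) holds whp, since it uses only (P2). By (10), the expected number of $j\in T$ with $D_j>3\sqrt\kappa\,a$ is at most $n^{4\kappa-9\kappa+o(1)}\to0$. Hence whp
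$$\lambda_1\le\max\big(D_{(1)},\ 2W^*+3\sqrt\kappa\,a\big)+\|X\|.$$
Since $\kappa$ can be arbitrarily small, (17) follows.

*Tail index $\alpha<4$.* Now $u_n$ grows like a positive power of $n$. Put $W'_{ij}=W_{ij}\mathbf 1\{|W_{ij}|\le1\}$ and $W''_{ij}=W_{ij}\mathbf 1\{W_{ij}>1\}$. By (1),
$$L(W)\preceq L(W')+2\operatorname{diag}(W''\mathbf 1).$$
Since $n|\mathbb EW'_{12}|\le1$, Bernstein's inequality and (4) give $\|L(W')\|=O_P(\log n)$.

Since $n\mathbb P(w>1)\le1$, whp each row of $W''$ has at most $\log n$ nonzero entries. By regular variation, $\mathbb P(w>u_n/\log^2n)=n^{-2+o(1)}$. So whp no row has two entries above $u_n/\log^2n$. All row sums of $W''$ are then at most $W^*+u_n/\log n$, and (17) follows. ∎

## 5. Proof of Theorem 4

Necessity follows from [MNS]. Assume (3) and condition on $\sigma$.

We use the standard dual certificate [HWX, Ba]. Put
$$d_i=\sum_j\sigma_i\sigma_jA_{ij},\qquad S=\operatorname{diag}(d)-A+\tfrac{p+q}2J.$$
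Every feasible $\Gamma$ satisfies $\langle A,\sigma\sigma^T-\Gamma\rangle=\langle S,\Gamma\rangle$. So it suffices that $S\succeq0$ with kernel $\mathbb R\sigma$.

Let $N_{ij}=-\sigma_i\sigma_j(A_{ij}-\mathbb EA_{ij})$ and $\mu=m(p-q)$. Then $d_i=\mu-p-(N\mathbf 1)_i$, and
$$\operatorname{diag}(\sigma)\,S\,\operatorname{diag}(\sigma)=\mu(\mathrm{Id}-J/n)-L(N).$$
Since $L(N)\mathbf 1=0$, it suffices to prove that whp
$$\lambda_1(L(N))<\mu. \tag{18}$$

Put $\tau^2=(m-1)p(1-p)+mq(1-q)$. By passing to subsequences, we may assume that $\tau^2/\log n\to\infty$ or $\tau^2=O(\log n)$.

### Case 1: $\tau^2/\log n\to\infty$

The matrix $X=N/\tau$ is tame, since its entries are centered, have variance at most $1/(m-1)$, and are bounded by $1/\tau=o(1/a)$. Moreover
$$\mathbb P(\tau D_1>\mu+1)\le\mathbb P(d_1\le-1)\le P_m=o(1/n).$$
Lemma 5 therefore implies $a(\mu/\tau-\gamma)\to\infty$. By Proposition 8 with $Y=0$ and Lemma 6, $a(\lambda_1(L(X))-\gamma)$ is tight. This proves (18).

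### Case 2: $\tau^2=O(\log n)$

By (4), $\|N\|=O_P(\sqrt{\log n})$. Along a further subsequence, each of $p,q$ converges to $0$ or $1$ at rate $O(\log n/n)$.

If $p\to1$ and $q\to0$, then $\mu\sim n/2$. Bernstein's inequality gives $\|L(N)\|=O_P(\log n)$, so (18) holds.

In the remaining cases, define a matrix $B$ with zero diagonal by
$$B_{ij}=\begin{cases}\sigma_i\sigma_jA_{ij}&\text{if }p,q\to0,\\ \sigma_i\sigma_j(A_{ij}-1)&\text{if }p,q\to1.\end{cases}$$
Then $N=\mathbb EB-B$ and $\mathbb P(B_{ij}\ne0)\le C\log n/n$.

Let $U_i$ and $V_i$ count the entries $+1$ and $-1$ in row $i$. They are independent. Their laws are $\mathrm{Bin}(m-1,p)$ and $\mathrm{Bin}(m,q)$ in the first case, and $\mathrm{Bin}(m,1-q)$ and $\mathrm{Bin}(m-1,1-p)$ in the second. In both cases,
$$\mu-(N\mathbf 1)_i=U_i-V_i+o(1),\qquad\mathbb P(U_i\le V_i)\le(1+o(1))P_m=o(1/n).$$
The ratio of consecutive binomial probabilities gives, for integers $r\ge0$ and $k\ge1$,
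$$\mathbb P(U_i=r+k,\ V_i=r)\le\frac{(C\log n)^k}{(r+1)\cdots(r+k)}\,\mathbb P(U_i=V_i=r). \tag{19}$$

**Vertices with small majorities are well separated.** Sum (19) over $r$ and $k$. For small fixed $z>0$ this gives
$$\mathbb P(U_i-V_i\le z\log n)\le\frac1n\sum_{0\le k\le z\log n}\frac{(C\log n)^k}{k!}\le n^{-1+z\log(eC/z)}.$$
Fix $\eta>0$ so small that this is at most $n^{-0.9}$ for $z=3\eta$. Let
$$H=\{i:U_i-V_i\le2\eta\log n\}.$$
Then whp $|H|\le n^{0.2}$.

We claim that whp no two vertices of $H$ are adjacent or have a common neighbour in the graph of nonzero entries of $B$. Take distinct $i,j,l$. If $i,j\in H$, then the sums of rows $i$ and $j$ over the columns outside $\{i,j,l\}$ are both at most $2\eta\log n+2$. Each of these two events has probability at most $n^{-0.9}$. They are independent of each other and of $B_{ij},B_{il},B_{jl}$. So the expected number of offending configurations is at most
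$$Cn^{-1.8}\Big(n^2\,\frac{\log n}n+n^3\,\frac{\log^2n}{n^2}\Big)\to0.$$

**A diagonal bound.** Write $v=f+g$, with supports in $H$ and $H^c$. On the event just described,
$$f^TBf=0,\qquad|Bf|^2=\sum_{i\in H}(U_i+V_i)f_i^2.$$
The rows of $\mathbb EB$ indexed by $H$ have Hilbert–Schmidt norm $O(n^{-0.4}\log n)=o(1)$. We also have
$$2|g^TBf|\le\eta\log n\,|g|^2+\frac{|Bf|^2}{\eta\log n}.$$
Together with the bound on $\|N\|$, these show that whp, for all $v$,
$$\mu|v|^2-v^TL(N)v\ge\sum_{i\in H}\Big(U_i-V_i-\frac{U_i+V_i}{\eta\log n}-o(1)\Big)f_i^2+\frac\eta2\log n\,|g|^2.$$

So it suffices to show that whp every $i$ satisfies
$$U_i-V_i\ge\frac12+\frac{U_i+V_i}{\eta\log n}. \tag{20}$$
Whp every $i$ has $U_i-V_i\ge1$. By Chernoff's inequality, whp every $i$ also has $U_i+V_i\le C\log n$.

If such an $i$ violates (20), then $1\le U_i-V_i\le C'$ for a constant $C'$, and $U_i+V_i>\frac\eta2\log n$. Hence $V_i\ge\frac\eta5\log n$. For these values of $k$ and $r$, the factor in (19) is bounded. Such a violation therefore has probability $O(\mathbb P(U_i=V_i))=o(1/n)$. A union bound proves (20), and hence (18). ∎
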